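\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[scale=.75]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A viscous gas between two walls]{Stability and self-sustained oscillations of a viscous gas between two walls at different temperatures}
\author{Claude}
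\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional Navier--Stokes--Fourier equations for an ideal gas enclosed by two fixed walls at different temperatures, without gravity. The only steady state is the gas at rest, crossed by a constant heat flux. We prove that it is not always stable. For every pair of distinct wall temperatures, there are constant coefficients for which it has arbitrarily many unstable modes, and constant coefficients for which the equations have non-constant time-periodic solutions. These examples have a small Prandtl number and an adiabatic exponent close to one. With a temperature-dependent conductivity, instability occurs for every adiabatic exponent. In the other direction, we prove exponential stability at every Knudsen number when the coefficients are constant, $\kappa<4c_v\mu$, and the ratio of the wall temperatures is at most $e^{4\pi}$. This range contains the Prandtl numbers of the usual gases.
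\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the large-time behavior of a viscous, heat-conducting ideal gas placed between two parallel walls. The walls are kept at two different temperatures, there is no external force, and the motion is perpendicular to the walls. The system has exactly one steady state, in which the gas is at rest and heat is carried by conduction. We ask whether this state is stable.

For insulated walls the picture is classical. Solutions with large data are global by the work of Kazhikhov and Shelukhin \cite{KS}, and they converge exponentially fast to a constant state, whatever the values of the coefficients; see \cite{HS} and the references therein. The starting point is the growth of the entropy. With unequal wall temperatures, entropy is exchanged through the boundary, and one turns to an entropy relative to the non-equilibrium steady state. This works for scalar boundary-driven diffusions, as shown by Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV}. It also works for an incompressible fluid in a vessel with non-uniform wall temperature, as shown by Dostal\'ik, Pr\r{u}\v{s}a and Rajagopal \cite{DPR}.

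For a compressible fluid, the stability of the conduction state is Question~2 in Pr\r{u}\v{s}a's notes \cite{Prusa}. The strongest result we know is due to Feireisl, Lu and Sun \cite{FLS}. Under suitable constitutive assumptions, they prove that all weak solutions converge to the steady state if the boundary temperature is close enough to a constant. In one dimension and with gravity, Pandey, Tiwari and Sreenivasan \cite{PTS} observe that an instability would have to be oscillatory, and their simulations support stability. For inflow and outflow conditions, Barker, Melinand and Zumbrun \cite{BMZ} numerically find stability for the ideal gas, and a Hopf bifurcation for an artificial equation of state.

On the physical side, it is well known that heat can sustain sound in a tube whose lateral wall carries a temperature gradient. Rott's theory \cite{Rott} explains this by the exchange of heat with that wall. A formal calculation of Michel and Chini \cite{MC} suggests an instability for waves that run parallel to two differentially heated walls. Both mechanisms need at least two space dimensions. We are not aware of a previous proof of instability for the one-dimensional problem, nor of a stability theorem for it without a smallness assumption.

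In this paper we show that the answer depends on the gas. With constant coefficients, the conduction state is exponentially stable when $\kappa<4c_v\mu$, for any mass of gas, any distance between the walls, and temperature ratios up to $e^{4\pi}$ at least. On the other hand, for any two distinct wall temperatures, it is unstable for an open set of constant coefficients, and time-periodic solutions bifurcate from it. In particular, convergence to the steady state for all positive coefficients, which holds for insulated walls, is false for unequal wall temperatures.

\subsection*{Outline}
In Section~\ref{sec:model} we write the equations relative to the steady state and reduce the spectral problem to the zeros of a determinant. Section~\ref{sec:stab} is devoted to stability, and its main result is Theorem~\ref{theo:stab}. In Section~\ref{sec:inst} we compute the growth rate of the high acoustic modes and deduce Theorem~\ref{theo:inst} on instability and periodic solutions. In Section~\ref{sec:var} we allow the conductivity to depend on the temperature, and obtain instability for every adiabatic exponent in Theorem~\ref{theo:var}. The questions left open are listed in Section~\ref{sec:concl}.

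\section{The model and its linearization}\label{sec:model}

In the mass coordinate $x\in(0,M)$, the specific volume $v$, the velocity $u$ and the temperature $\theta$ satisfy
\begin{equation}\label{e:nsf}
\left\{
\begin{aligned}
v_t&=u_x,\\
u_t&=\sigma_x,\qquad \sigma=\frac{\mu u_x-R\theta}{v},\\
c_v\theta_t&=\Big(\frac{\kappa(\theta)\theta_x}{v}\Big)_x+\sigma u_x,
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{e:bc}
u(t,0)=u(t,M)=0,\qquad \theta(t,0)=\theta_0,\qquad\theta(t,M)=\theta_1,\qquad \int_0^M v\dd x=L .
\end{equation}
Here $L$ is the distance between the walls and $0<\theta_0<\theta_1$. The gas constant $R$, the specific heat $c_v$ and the viscosity $\mu$ are positive constants, and the adiabatic exponent is $\gamma=1+R/c_v$. The conductivity $\kappa$ is a smooth positive function, which is constant in Sections~\ref{sec:stab} and~\ref{sec:inst}.

\subsection{Steady state}
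In a steady state, $u=0$ and both the pressure $p=R\theta/v$ and the quantity $Q=\kappa(\theta)\theta_x/v$ are constant. Let $y$ be the position, so that $\mathrm{d}y=v\dd x$, and let a prime denote $\partial_y$. The steady temperature $\Theta(y)$ solves
\begin{equation}\label{e:steady}
\kappa(\Theta)\,\Theta'=Q .
\end{equation}
The boundary values determine $\Theta$ and $Q>0$, and the relation $M=\int p/(R\Theta)\dd y$ determines $p$. Hence the steady state exists and is unique.

We choose the units of temperature, length and mass so that $R=1$, $L=\theta_1-\theta_0$ and $p=1$. Then the steady specific volume is $\Theta$, we have $\partial_x=\Theta\,\partial_y$, and we may let $y$ range over
\[
I=(\theta_0,\theta_1).
\]
We set
\[
\delta=\frac1{c_v}=\gamma-1,\qquad k=\frac{Q}{c_v}.
\]
If $\kappa$ is constant, then $\Theta(y)=y$, $Q=\kappa$ and $k=\delta\kappa$. In that case neither the steady state nor the units depend on $(c_v,\mu,\kappa)$.

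\subsection{Reformulation relative to the steady state}
As in the entropy method for boundary-driven equations \cite{BLMV,CHH}, we divide the unknowns by their steady values and factor the steady flux out of the flux. From now on $y$ is the steady position of a particle. We write $v=\Theta(1+V)$, $\theta=\Theta(1+W)$ and $U=(V,u,W)$. System \eqref{e:nsf} becomes $U_t=\cF(U)$, with
\begin{equation}\label{e:F}
\cF(U)=\Big(u',\ \Theta\sigma',\ \delta\Big(\frac{\kappa(\theta)\theta'}{1+V}\Big)'+\delta\sigma u'\Big),\qquad \sigma=\frac{\mu u'-1-W}{1+V}.
\end{equation}
Let $\dot H^1$ be the space of functions in $H^1(I)$ with zero mean, and let
\[
\cX=\dot H^1\times L^2\times L^2,\qquad \cD=\dot H^1\times(H^2\cap H^1_0)\times(H^2\cap H_0^1).
\]
Since $H^1(I)$ is an algebra, $\cF$ is smooth from a neighborhood of $0$ in $\cD$ into $\cX$. By a solution we mean a function that is continuous in time with values in $\cD$ and $C^1$ with values in $\cX$.

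To first order in $U$, the quantity $\kappa(\theta)\theta'/(1+V)$ equals $Q(1+q)$, where
\begin{equation}\label{e:q}
q=\Big(\frac{\Theta W}{\Theta'}\Big)'-V .
\end{equation}
The linearized operator $\cL=\cF'(0)$ is therefore
\begin{equation}\label{e:L}
\cL U=\big(u',\ \Theta(\mu u'+V-W)',\ kq'-\delta u'\big).
\end{equation}

\begin{rema}\label{r:entropy}
For constant $\kappa$, real solutions of $U_t=\cL U$ satisfy the relative entropy balance
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_I\Big(V^2+\frac{u^2}{y}+\frac{W^2}{\delta}\Big)+\mu\int_I|u'|^2+\kappa\int_I y|W'|^2=\kappa\int_I VW' .
\]
The term $\kappa\int WW'$ produced by the steady flux vanishes, as it does for a scalar equation. The right-hand side is specific to compressible fluids and has no sign.
\end{rema}

\subsection{The spectral problem}
Suppose that $\cL U=\lambda U$. Let $\xi$ be the primitive of $V$ that vanishes on $\partial I$, so that $u=\lambda\xi$. Set $S=W-V-\mu u'$ and $\eta=\Theta W/\Theta'-\xi$. The eigenvalue equation is equivalent to
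\begin{equation}\label{e:ode}
\left\{
\begin{aligned}
(1+\mu\lambda)\,\xi'&=W-S, &\qquad S'&=-\lambda^2\xi/\Theta,\\
\eta'&=q, & q'&=\frac\lambda k\,(W+\delta\xi'),
\end{aligned}
\right.
\qquad\text{where } W=\frac{\Theta'}{\Theta}(\xi+\eta),
\end{equation}
with $\xi=\eta=0$ on $\partial I$. We encode the boundary conditions in a shooting determinant, or Evans function, in the usual way (see for instance \cite{BMZ}). On the solutions of \eqref{e:ode} with $\xi(\theta_0)=\eta(\theta_0)=0$, consider the linear map $(S,q)(\theta_0)\mapsto(\xi,\eta)(\theta_1)$. We denote its determinant by
\[
E(\lambda)=E(\lambda;k,\delta,\mu).
\]
For a fixed profile $\Theta$, it is holomorphic in $(\lambda,1/k,\delta,\mu)$ on the set $1+\mu\lambda\neq0$. This set includes the limiting values $\delta=0$, $\mu=0$ and $1/k=0$.

\begin{lem}\label{l:spec}
Let $k,\delta,\mu>0$. The operator $\cL$, with domain $\cD$, generates an analytic semigroup on $\cX$. In the half-plane $\re\lambda>-1/\mu$, its spectrum is the set of zeros of $E$, and these are eigenvalues. A simple zero of $E$ is an algebraically simple eigenvalue. Moreover $E(0)\neq0$.
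\end{lem}

\begin{proof}
Let $\cL_0U=(u',\,\mu\Theta u'',\,k(\Theta/\Theta')W'')$. Its last two components are decoupled Dirichlet operators, which are self-adjoint in weighted $L^2$ spaces. The first component of the resolvent equation $(\lambda-\cL_0)U=g$ gives $V=(g_1+u')/\lambda$. Hence $\cL_0$ is sectorial, with domain $\cD$. Furthermore
\[
\|(\cL-\cL_0)U\|_{\cX}\le C\|U\|_{H^1\times H^1\times H^1}\le\varepsilon\|U\|_{\cD}+C_\varepsilon\|U\|_{\cX}
\]
for every $\varepsilon>0$. So $\cL$ is sectorial as well.

Now consider $(\lambda-\cL)U=g$ with $g\in\cX$. We have $u=\lambda\xi-\int_{\theta_0}^yg_1$. The equation is equivalent to \eqref{e:ode} with the same boundary conditions and with source terms, in $H^1$ for the equation on $\xi$ and in $L^2$ for the others. By variation of constants and Cramer's rule, it has a unique solution in $\cD$ if $E(\lambda)\ne0$, and $E(\lambda)(\lambda-\cL)^{-1}$ is holomorphic. If $E(\lambda)=0$, then $\lambda$ is an eigenvalue. At a simple zero of $E$, the resolvent has a simple pole. The $2\times2$ matrix that defines $E$ is then non-zero, so the kernel is one-dimensional. Thus the eigenvalue is algebraically simple.

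Finally, for $\lambda=0$ both $S$ and $q$ are constant, and one finds $E(0)=-|I|\,\theta_1\int_I\mathrm{d}y/\Theta\neq0$.
\end{proof}

In particular, the spectrum of $\cL$ in $\re\lambda\ge-1/(2\mu)$ is a finite set. To pass to the nonlinear problem we use the principle of linearized stability, in the following form.

\begin{prop}[{\cite[Theorems 9.1.2 and 9.1.3]{Lunardi}}]\label{p:lin}
Let $\cF$ be smooth from a neighborhood of $0$ in $\cD$ into $\cX$, with $\cF(0)=0$. Assume that $\cL=\cF'(0)$ is sectorial, with dense domain $\cD$.
\begin{enumerate}
\item If the spectrum of $\cL$ lies in a half-plane $\re\lambda\le-c<0$, there are $C,\alpha>0$ such that every small enough $U(0)\in\cD$ gives a global solution with $\|U(t)\|_{\cD}\le Ce^{-\alpha t}\|U(0)\|_{\cD}$.
\item If the part of the spectrum in $\re\lambda>0$ is non-empty and lies at a positive distance from the imaginary axis, there is a non-zero solution on $(-\infty,0]$ that tends to $0$ in $\cD$ as $t\to-\infty$.
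\end{enumerate}
\end{prop}

We say that the steady state is \emph{exponentially stable} in the first case and \emph{unstable} in the second. Below, $\la f,g\ra=\int_If\bar g\dd y$, and $\|\cdot\|$ is the associated norm.

\section{Stability at every Knudsen number}\label{sec:stab}

In this section $\kappa$ is constant. The main result is the following.

\begin{theo}\label{theo:stab}
Assume that
\begin{equation}\label{e:hypstab}
\kappa<4\,c_v\,\mu\qquad\text{and}\qquad \ln\frac{\theta_1}{\theta_0}\le4\pi\sqrt{1+\frac{\kappa}{R\mu}}\,.
\end{equation}
Then, for all $M,L>0$, the steady state of \eqref{e:nsf}--\eqref{e:bc} is exponentially stable.
\end{theo}

\begin{rema}
The second condition holds whenever $\theta_1/\theta_0\le e^{4\pi}$, and $e^{4\pi}>2.8\cdot10^5$. For plane motions of a three-dimensional gas, $\mu$ is at least $4/3$ of the shear viscosity. The first condition then holds as soon as the Prandtl number exceeds $3\gamma/16$. For a monatomic gas with Prandtl number $2/3$, one has $\kappa/(c_v\mu)=15/8$. No condition involves $M$ or $L$, so the Knudsen number is arbitrary.
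\end{rema}

\begin{proof}[Proof of Theorem~\ref{theo:stab}]
In our units, \eqref{e:hypstab} reads $k<4\mu$ and $\ln(\theta_1/\theta_0)\le4\pi\sqrt{1+k/(\delta\mu)}$. By Lemma~\ref{l:spec} and Proposition~\ref{p:lin}, it suffices to exclude eigenvalues $\lambda\neq0$ with $\re\lambda\ge0$. Suppose that $\lambda$ is one. We set
\[
\beta=1+\mu\lambda,\qquad Z=\delta\beta+k\lambda,\qquad m=\xi/y .
\]
The eigenvalue equations are
\begin{equation}\label{e:eig}
\lambda^2m=\beta V'-W',\qquad \lambda(W+\delta V)=kq',\qquad q=yW'+W-V,\qquad V=\xi'.
\end{equation}
We proceed in three steps.

\emph{Step 1: Two elementary facts.} Let $e=ym'=V-m$. Since $2\re\la m,e\ra=\int y(|m|^2)'=-\|m\|^2$, we have
\begin{equation}\label{e:iso}
\|e\|=\|V\| .
\end{equation}
Next, set $a=\int y|W'|^2$. As $W$ vanishes on $\partial I$, we have $\la W,W'\ra=iJ$ with $J$ real. In the variable $\ln y$, the function $W$ extends periodically with period $\ln(\theta_1/\theta_0)$. In that variable $a$ is the Dirichlet integral of $W$, and the expression of $J$ is unchanged. Expanding in Fourier series gives
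\begin{equation}\label{e:wirt}
|J|\le\frac{\ln(\theta_1/\theta_0)}{2\pi}\,a .
\end{equation}

\emph{Step 2: Elimination of the indefinite term.} We test the first equation of \eqref{e:eig} with $\xi$ and with $W$, and the second one with $W$. With $Y=\int y|m|^2$, this gives
\begin{align}
\la V,W\ra&=\bar\beta\,\|V\|^2+\bar\lambda^2\,Y,\label{e:t1}\\
\beta\,\la V,W'\ra&=iJ-\lambda^2\la m,W\ra,\label{e:t2}\\
\lambda\|W\|^2+\lambda\delta\,\la V,W\ra&=-k\,\big(a+iJ-\la V,W'\ra\big).\label{e:t3}
\end{align}
The term $\la V,W'\ra$ is the one found in Remark~\ref{r:entropy}. We multiply \eqref{e:t3} by $\beta/\lambda$, eliminate this term with \eqref{e:t2}, and substitute $m=V-e$. We obtain
\[
\beta\|W\|^2+Z\la V,W\ra+\frac{k\beta}{\lambda}\,a+ik\mu J=k\lambda\,\la e,W\ra .
\]
We now insert \eqref{e:t1} and multiply by $\bar Z/\bar\lambda$:
\begin{equation}\label{e:key}
\begin{aligned}
\Big(\frac{\delta|\beta|^2}{\bar\lambda}+k\beta\Big)\|W\|^2&+|Z|^2\Big(\Big(\mu+\frac1{\bar\lambda}\Big)\|V\|^2+\bar\lambda Y\Big)+\frac{k\beta\bar Z}{|\lambda|^2}\,a\\
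&+ik\mu\Big(\frac{\delta}{\bar\lambda}+\delta\mu+k\Big)J=k\,\frac{\lambda}{\bar\lambda}\,\bar Z\,\la e,W\ra .
\end{aligned}
\end{equation}

\emph{Step 3: Signs.} Since $\re\lambda\ge0$, we have $\re\beta\ge1$, $\re(1/\bar\lambda)\ge0$ and
\[
\re(\beta\bar Z)=\delta|\beta|^2+k\re(\beta\bar\lambda)\ge\delta+(\delta\mu^2+k\mu)|\lambda|^2\ge2\delta\mu|\lambda|\sqrt{1+\frac{k}{\delta\mu}}\,.
\]
Taking the real part of \eqref{e:key} and using \eqref{e:iso}, we find
\[
k\|W\|^2-k|Z|\,\|V\|\,\|W\|+\mu|Z|^2\|V\|^2+\frac{k\delta\mu}{|\lambda|}\Big(2a\sqrt{1+\frac{k}{\delta\mu}}-|J|\Big)\le0 .
\]
The last term is non-negative by \eqref{e:wirt} and the second hypothesis. Since $k<4\mu$, the first three terms form a positive definite quadratic form in $(\|W\|,|Z|\,\|V\|)$. As $\re Z\ge\delta>0$, we get $V=W=0$, and then $u=\lambda\xi=0$. This is a contradiction.
\end{proof}

\section{Instability and time-periodic solutions}\label{sec:inst}

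We keep $\kappa$ constant. The next theorem shows that the first condition in \eqref{e:hypstab} cannot be dropped, however close the two temperatures are.

\begin{theo}\label{theo:inst}
Let $R,M,L>0$ and $0<\theta_0<\theta_1$ be given.
\begin{enumerate}
\item For every integer $n_0\ge1$ there is a non-empty open set of constants $(c_v,\mu,\kappa)\in(0,\infty)^3$ for which $\cL$ has at least $n_0$ pairs of non-real eigenvalues with positive real part. For these constants the steady state is unstable.
\item For almost every pair $(1/c_v,\mu)$ of sufficiently small positive numbers, there are $\kappa_0,\omega_0>0$ and a smooth curve $\varepsilon\mapsto(\kappa(\varepsilon),\omega(\varepsilon))$ starting at $(\kappa_0,\omega_0)$ with the following property. For small $\varepsilon>0$, problem \eqref{e:nsf}--\eqref{e:bc} with conductivity $\kappa(\varepsilon)$ has a non-constant solution of period $2\pi/\omega(\varepsilon)$, which is $O(\varepsilon)$-close to the steady state in $\cD$.
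\end{enumerate}
\end{theo}

\begin{rema}
Solutions of \eqref{e:nsf} are plane solutions of the three-dimensional Navier--Stokes--Fourier system between two parallel no-slip plates, with periodic conditions in the tangential directions. Instability and periodic solutions therefore occur in that setting too. There is no conflict with \cite{FLS}, where the admissible temperature difference depends on the fluid.
\end{rema}

The proof rests on a description of the high acoustic modes when $\delta=\mu=0$. We use the notation
\[
s_j=2\sqrt{\theta_j}\ \ (j=0,1),\qquad \ell=s_1-s_0,\qquad \omega_n=\frac{n\pi}{\ell},\qquad \Gamma(z)=\frac{1-z+4z^2}{(1-z)^3}-\frac14 .
\]
For real $K$, a direct computation gives
\begin{equation}\label{e:imG}
\im\Gamma(iK)=\frac{2K\,(2K^4-5K^2+1)}{(1+K^2)^3}.
\end{equation}

\begin{prop}\label{p:modes}
Let $\mathcal K=\{K\in\C:\ 1/3<|K|<2,\ |\arg K|<\pi/8\}$.
\begin{enumerate}
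\item For $n$ large and $K\in\mathcal K$, the function $E(\cdot\,;K/\omega_n,0,0)$ has a simple zero
\[
\lambda_n(K)=i\omega_n+\frac{\zeta_n(K)}{\omega_n}.
\]
The functions $\zeta_n$ are holomorphic, and they converge uniformly on $\mathcal K$ to
\[
\zeta_\infty(K)=\frac{i\,\Gamma(iK)}{2s_0s_1}.
\]
\item There is $\varrho_1$ such that $E(i\omega;k,0,0)\neq0$ whenever $0<k\le1$, $\omega\ge\varrho_1$ and $k\omega\ge2$.
\end{enumerate}
\end{prop}

\begin{rema}
By \eqref{e:imG}, for real $K$ we have
\begin{equation}\label{e:rate}
\re\zeta_\infty(K)=\frac{K\,(5K^2-2K^4-1)}{4\sqrt{\theta_0\theta_1}\,(1+K^2)^3}.
\end{equation}
This is positive exactly when $(5-\sqrt{17})/4<K^2<(5+\sqrt{17})/4$, and in particular on $[1/2,3/2]$. The number $K=k\omega_n$ compares the rate of heat diffusion across a wavelength with the frequency. The growing modes are thus those for which these two rates are comparable.
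\end{rema}

\subsection{Reduction to a scalar equation}
Let $\delta=\mu=0$. Throughout this subsection, $\lambda$ and $k$ are complex and satisfy
\begin{equation}\label{e:region}
|\re\lambda|\le1,\qquad\im\lambda\ge\varrho_0,\qquad|k|\le1,\qquad|\arg k|\le\frac\pi8,\qquad|k\lambda|\ge\frac14 .
\end{equation}
The large number $\varrho_0$ and all constants $C$, $c$ depend only on $I$. We set
\[
\varrho=|\lambda|,\qquad A=\frac\lambda k,\qquad B=\lambda^2,\qquad b=\frac{B}{A-B}=\frac{k\lambda}{1-k\lambda},\qquad\epsilon=|1+b| .
\]
The arguments of $A$ and of $k\lambda$ lie in $[\pi/4,3\pi/4]$. Hence $|1-k\lambda|\ge c(1+|k\lambda|)$, and
\begin{equation}\label{e:sizes}
0<|b|\le C,\qquad\varrho\le|A|\le4\varrho^2,\qquad\epsilon\le C|A|/\varrho^2 .
\end{equation}

Let $\Lambda f=(yf')'$ and $m=\xi/y$. Equations \eqref{e:eig} become
\[
(\Lambda-B)m+m'=W',\qquad(\Lambda-A)W=Bm .
\]
We define $r$ by $W=-b(m+r)$. The system takes the form
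\begin{equation}\label{e:mr}
(\Lambda-B)m=-f,\qquad(\Lambda-A)r=f,\qquad\text{where } f=(1+b)m'+br' .
\end{equation}
At each endpoint, the condition $\xi=\eta=0$ is equivalent to $m=r=0$.

\begin{lem}\label{l:red}
Let $(m,r)$ solve \eqref{e:mr} with $r=0$ on $\partial I$, and let $N=\max_{\bar I}\,(|m|+|m'|/\varrho)$. Then
\begin{equation}\label{e:harnack}
N\le C\min_{\bar I}\Big(|m|+\frac{|m'|}{\varrho}\Big),\qquad\|r'\|\le CN .
\end{equation}
Moreover, in the variable $s=2\sqrt y$, the function $\chi=s^{3/2+b}m$ satisfies
\begin{equation}\label{e:chi}
\chi_{ss}-\lambda^2\chi=\frac{\Gamma(k\lambda)}{s^2}\,\chi+F,\qquad\|F\|_{L^2(s_0,s_1)}\le C\epsilon\,\varrho^{-1/2}N .
\end{equation}
\end{lem}

\begin{proof}
We proceed in four steps.

\emph{Step 1: An elliptic estimate.} Suppose that $(\Lambda-A)g-bg'=h$ and $g=0$ on $\partial I$. Because of the argument of $A$,
\[
\Big|\int y|g'|^2+A\|g\|^2\Big|\ge c\,\big(\|g'\|^2+|A|\,\|g\|^2\big).
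\]
We test the equation with $g$ and absorb the term $bg'$, which is possible as $|A|$ is large. This gives
\begin{equation}\label{e:ell}
|A|\,\|g\|+|A|^{1/2}\|g'\|+\|g''\|\le C\|h\| .
\end{equation}
If $g$ does not vanish on $\partial I$, we subtract a lifting of its boundary values supported in layers of width $|A|^{-1/2}$. We then obtain
\begin{equation}\label{e:ell2}
\|g'\|\le C\Big(|A|^{-1/2}\|h\|+|A|^{1/4}\max_{\partial I}|g|\Big).
\end{equation}
We apply \eqref{e:ell} to $g=r$, with $h=(1+b)m'$. By \eqref{e:sizes}, $\|r'\|\le CN$ and $\|r''\|\le C\varrho N$. The first equation of \eqref{e:mr} reads
\begin{equation}\label{e:m}
ym''+(2+b)m'-Bm=-br' .
\end{equation}
It follows that
\begin{equation}\label{e:rough}
\|f\|+\|ym''-Bm\|\le C\varrho N,\qquad\|m''\|+\|f'\|\le C\varrho^2N .
\end{equation}

\emph{Step 2: Proof of \eqref{e:harnack}.} The function $\mathcal E=y|m'|^2-(\re B)|m|^2$ is comparable to $|m'|^2+\varrho^2|m|^2$. By \eqref{e:m} and the bound $|\im B|\le2\varrho$, it satisfies $|\mathcal E'|\le C\mathcal E+C|r'|^2$. Gronwall's lemma yields $\max\mathcal E\le C\min\mathcal E+CN^2$. Since $\max\mathcal E\ge c\varrho^2N^2$, the last term can be absorbed.

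\emph{Step 3: The leading part of $r$.} Let
\[
r_0=\frac{(1+b)\,m'}{B-A}=-\frac{b(1+b)}{B}\,m',\qquad g=r-r_0 .
\]
We have $\Lambda(m')=(\Lambda m)'-m''=Bm'-f'-m''$. Therefore
\[
(\Lambda-A)g-bg'=\frac{1+b}{B-A}\,\big(f'+(1+b)m''\big).
\]
Since $|B-A|=\varrho^2/|b|$, the right-hand side has norm at most $C\epsilon N$ by \eqref{e:rough}. On $\partial I$ we have $|g|=|r_0|\le C\epsilon N/\varrho$. Hence \eqref{e:ell2} and \eqref{e:sizes} give
\[
\|g'\|\le C\epsilon N\big(|A|^{-1/2}+|A|^{1/4}\varrho^{-1}\big)\le C\epsilon\,\varrho^{-1/2}N .
\]

\emph{Step 4: Liouville transformation.} We insert $r=r_0+g$ in \eqref{e:m} and find
\[
ym''+(2+b)m'-Bm=b^2(1+b)\,\frac my+F_0,\qquad F_0=-bg'+b^2(1+b)\Big(\frac{m''}{B}-\frac my\Big).
\]
By Step~3 and \eqref{e:rough}, $\|F_0\|\le C\epsilon\varrho^{-1/2}N$. In the variable $s$ we have
\[
y\partial_y^2+(2+b)\partial_y=\partial_s^2+\frac{3+2b}{s}\,\partial_s,\qquad\frac1y=\frac4{s^2}.
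\]
The substitution $m=s^{-3/2-b}\chi$ removes the first-order term. It gives \eqref{e:chi} with $F=s^{3/2+b}F_0$, because
\[
\Big(\frac32+b\Big)\Big(\frac12+b\Big)+4b^2(1+b)=\Gamma(k\lambda).\qedhere
\]
\end{proof}

\subsection{Location of the acoustic modes}

\begin{proof}[Proof of Proposition~\ref{p:modes}]
We proceed in three steps.

\emph{Step 1: A scalar characteristic function.} Assume \eqref{e:region}. By \eqref{e:harnack}, a solution of \eqref{e:mr} with $m(\theta_0)=m'(\theta_0)=0$ and $r=0$ on $\partial I$ is zero. The space of solutions has dimension four. So there is exactly one solution with
\[
r=0\ \text{ on }\partial I,\qquad\chi(s_0)=0,\qquad\chi_s(s_0)=\lambda,
\]
and it depends holomorphically on $(\lambda,k)$. Let $\Delta(\lambda,k)=\chi(s_1)$.

Consider also the solution with $m=m'=r=0$ and $r'=1$ at $\theta_0$. By the same uniqueness property, it satisfies $r(\theta_1)\ne0$. These two solutions form a basis of those for which $m=r=0$ at $\theta_0$. In this basis the map to $(m,r)(\theta_1)$ is triangular. Hence $E(\lambda;k,0,0)$ is the product of $\Delta(\lambda,k)$ and a holomorphic function without zeros.

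\emph{Step 2: Proof of (1).} For the solution that defines $\Delta$, \eqref{e:harnack} gives $N\le C$. Duhamel's formula for \eqref{e:chi}, with $\Gamma=\Gamma(k\lambda)$, is
\[
\chi(s)=\sinh\lambda(s-s_0)+\frac1\lambda\int_{s_0}^s\sinh\lambda(s-\tau)\,\Big(\frac{\Gamma\chi(\tau)}{\tau^2}+F(\tau)\Big)\dd\tau .
\]
The kernel is bounded since $|\re\lambda|\le1$. Thus $\chi(s)=\sinh\lambda(s-s_0)+O(\varrho^{-1})$. We insert this in the integral and use
\[
2\sinh\lambda(s_1-\tau)\,\sinh\lambda(\tau-s_0)=\cosh\lambda\ell-\cosh\lambda(s_0+s_1-2\tau).
\]
After an integration by parts, the integral of the last term against $\tau^{-2}$ is $O(\varrho^{-1})$. Therefore
\[
\Delta(\lambda,k)=\sinh\lambda\ell+\frac{\ell\,\Gamma(k\lambda)}{2s_0s_1\lambda}\cosh\lambda\ell+O(\varrho^{-3/2}).
\]
Now take $k=K/\omega_n$ and $\lambda=i\omega_n+\zeta/\omega_n$, with $K\in\mathcal K$ and $|\zeta-\zeta_\infty(K)|\le1$. For large $n$, \eqref{e:region} holds and $k\lambda=iK+O(n^{-2})$. We obtain, uniformly in $K$ and $\zeta$,
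\[
(-1)^n\,\frac{\omega_n}{\ell}\,\Delta(\lambda,k)=\zeta-\zeta_\infty(K)+O(n^{-1/2}).
\]
By Rouch\'e's theorem there is exactly one zero $\zeta_n(K)$ in the disc. It is simple, hence holomorphic in $K$, and $\zeta_n-\zeta_\infty=O(n^{-1/2})$.

\emph{Step 3: Proof of (2).} Let $\lambda=i\omega$ with $\omega\ge\varrho_0$, let $0<k\le1$ and $K=k\omega\ge2$, and suppose that $E$ vanishes. Then \eqref{e:mr} has a solution with $m=r=0$ on $\partial I$, and $N>0$ by \eqref{e:harnack}. Testing the first equation with $m$ and using \eqref{e:rough}, we get $\|m'\|^2\le C\omega^2\|m\|^2+CN^2$. Together with \eqref{e:harnack}, this gives $N\le C\|m\|$ for large $\omega$.

We now test \eqref{e:chi} with $\chi$ and take the imaginary part. Since $\lambda^2$ is real, we find
\[
|\im\Gamma(iK)|\le C\epsilon\,\omega^{-1/2}.
\]
But $\epsilon=(1+K^2)^{-1/2}\le1/K$, whereas \eqref{e:imG} gives $\im\Gamma(iK)\ge c/K$ for $K\ge2$. This is impossible for large $\omega$.
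\end{proof}

\subsection{Proof of Theorem~\ref{theo:inst}}
Recall that $(k,\delta,\mu)\mapsto(c_v,\mu,\kappa)=(1/\delta,\mu,k/\delta)$ is a diffeomorphism of $(0,\infty)^3$. We proceed in three steps. The last one is the classical argument of Crandall and Rabinowitz \cite{CR}. We give it in full because $\cL$ does not have a compact resolvent.

\emph{Step 1: Unstable eigenvalues.} Let $k>0$ be small. There are at least $\ell/(\pi k)-1$ integers $n$ with $k\omega_n\in[1/2,3/2]$, and all of them are large. By Proposition~\ref{p:modes} and \eqref{e:rate}, the corresponding $\lambda_n(k\omega_n)$ are distinct simple zeros of $E(\cdot\,;k,0,0)$, with positive real and imaginary parts. We fix $k$ so that there are at least $n_0$ of them. These zeros persist for all parameters near $(k,0,0)$, in particular for small positive $\delta$ and $\mu$. Lemma~\ref{l:spec} and Proposition~\ref{p:lin} give assertion (1).

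\emph{Step 2: A non-resonant crossing.} By \eqref{e:rate}, $\re\zeta_\infty$ has a simple zero at
\[
K_*=\Big(\frac{5+\sqrt{17}}4\Big)^{1/2}\in\Big(\frac32,2\Big).
\]
By Cauchy's estimates, $\zeta_n'$ converges to $\zeta_\infty'$ near $K_*$. So for large $n$ there is a real $K_n$, tending to $K_*$, with $\re\zeta_n(K_n)=0$ and $\re\zeta_n'(K_n)\ne0$. Let $k_*=K_n/\omega_n$ and $i\omega_*=\lambda_n(K_n)$. We fix $n$ so large that $k_*\le1$, $\omega_*\ge\varrho_1$ and $k_*\omega_*\ge1$. Proposition~\ref{p:modes}(2) then gives
\begin{equation}\label{e:nonres}
E(ij\omega_*;k_*,0,0)\neq0\qquad\text{for all integers }j\ge2 .
\end{equation}

The simple zero $i\omega_*$ extends to an analytic branch $\lambda(k,\delta,\mu)$ of simple zeros, with $\partial_k\re\lambda\neq0$ near $(k_*,0,0)$. By the implicit function theorem, there are positive real-analytic functions $k_0(\delta,\mu)$ and $\omega_0(\delta,\mu)$, defined on a square centered at the origin, such that $\lambda(k_0,\delta,\mu)=i\omega_0$. For each $j\ge2$, the function
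\[
(\delta,\mu)\mapsto E\big(ij\omega_0(\delta,\mu);k_0(\delta,\mu),\delta,\mu\big)
\]
is real-analytic on the whole square, since $1+ij\mu\omega_0$ never vanishes. By \eqref{e:nonres} it is not identically zero, so its zero set has measure zero.

We fix $\delta,\mu>0$ in the square, outside the union of these null sets, and we write $\cF_k$, $\cL_k$ and $\lambda(k)$. By Lemma~\ref{l:spec} and complex conjugation, $\pm i\omega_0$ are algebraically simple eigenvalues of $\cL_{k_0}$, and no other point of $i\omega_0\mathbb Z$ is in the spectrum. Moreover $\re\lambda'(k_0)\ne0$.

\emph{Step 3: Bifurcation.} Let $\TT=\R/2\pi\mathbb Z$, with variable $\tau$, and consider the real spaces
\[
\mathcal Y=H^1(\TT;\cD)\cap H^2(\TT;\cX),\qquad\mathcal Z=H^1(\TT;\cX).
\]
The space $H^1(\TT;H^1(I))$ is an algebra. So, by \eqref{e:F}, the map
\[
\Phi(U,\omega,k)=\omega\,\partial_\tau U-\cF_k(U)
\]
is smooth from a neighborhood of $(0,\omega_0,k_0)$ in $\mathcal Y\times\R^2$ into $\mathcal Z$. It vanishes for $U=0$.

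Let $\varphi$ be an eigenvector of $\cL_{k_0}$ for $i\omega_0$. Let $\varphi^*$ be the corresponding left eigenvector, viewed as a linear form and normalized by $\varphi^*(\varphi)=1$. Then $\lambda'(k_0)=\varphi^*(\partial_k\cL_k\varphi)$. The operator $T=\omega_0\partial_\tau-\cL_{k_0}$ acts on the $j$-th Fourier coefficient as $ij\omega_0-\cL_{k_0}$. By Step~2 and sectoriality,
\[
(1+|j|)\,\|(ij\omega_0-\cL_{k_0})^{-1}\|_{\cX\to\cX}+\|(ij\omega_0-\cL_{k_0})^{-1}\|_{\cX\to\cD}\le C\qquad\text{for }j\neq\pm1 .
\]
By Parseval's identity, $T:\mathcal Y\to\mathcal Z$ has kernel $\{\re(ze^{i\tau}\varphi):z\in\C\}$ and range $\{g:\varphi^*(\hat g_1)=0\}$, where $\hat g_1$ is the Fourier coefficient of index $1$.

Let $U_1=\re(e^{i\tau}\varphi)$, and let $\mathcal Y_0$ be a closed complement of the kernel. The map
\[
\Psi(\varepsilon,\tilde U,\omega,k)=\varepsilon^{-1}\Phi\big(\varepsilon(U_1+\tilde U),\omega,k\big),\qquad\tilde U\in\mathcal Y_0,
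\]
extends smoothly to $\varepsilon=0$ and vanishes at $(0,0,\omega_0,k_0)$. At this point its derivative in $(\tilde U,\omega,k)$ is
\[
(\dot U,\dot\omega,\dot k)\mapsto T\dot U+\dot\omega\,\partial_\tau U_1-\dot k\,\partial_k\cL_kU_1 .
\]
The form $g\mapsto\varphi^*(\hat g_1)$ sends this expression to $\frac12(i\dot\omega-\lambda'(k_0)\dot k)$. Since $\re\lambda'(k_0)\neq0$, this is a bijection from $\R^2$ onto $\C$. Hence the derivative is an isomorphism from $\mathcal Y_0\times\R^2$ onto $\mathcal Z$.

The implicit function theorem provides a smooth curve $(\tilde U(\varepsilon),\omega(\varepsilon),k(\varepsilon))$ of zeros of $\Psi$, with $\tilde U(0)=0$. For small $\varepsilon>0$, the function $t\mapsto\varepsilon\,(U_1+\tilde U(\varepsilon))(\omega(\varepsilon)t)$ is a non-constant periodic solution for the conductivity $\kappa(\varepsilon)=k(\varepsilon)/\delta$. This proves assertion (2).\qed

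\section{Temperature-dependent conductivities}\label{sec:var}

In Theorem~\ref{theo:inst} the adiabatic exponent is close to one. This restriction disappears if the conductivity may depend on the temperature. In particular, the next result applies to $\gamma=5/3$.

\begin{theo}\label{theo:var}
Let $R,c_v,M,L>0$ and $0<\theta_0<\theta_1$ be given. There is a smooth positive function $\kappa(\theta)$ such that the steady state of \eqref{e:nsf}--\eqref{e:bc} is unstable for every small enough $\mu>0$.
\end{theo}

\begin{proof}
Let $\Theta$ be any smooth function on $\bar I$ with $\Theta'>0$ and $\Theta(\theta_j)=\theta_j$ for $j=0,1$. It fixes the steady pressure, and hence the units. For every $k>0$, it is the steady temperature for the conductivity defined on $[\theta_0,\theta_1]$ by $\kappa(\Theta)=c_vk/\Theta'$, which we extend to a smooth positive function. It therefore suffices to find $\Theta$ and $k$ such that $E(\cdot\,;k,\delta,0)$ has a zero with positive real part. Indeed, this zero persists for small $\mu>0$, and Lemma~\ref{l:spec} and Proposition~\ref{p:lin} apply. We proceed in three steps.

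\emph{Step 1: Expansion for large conductivity.} Let $\mu=0$, $\nu=1/k$ and $m=\xi/\Theta$. Let $G$ be the inverse of $-\partial_y^2$ with Dirichlet conditions on $I$. The eigenvalue problem \eqref{e:ode} reads
\begin{equation}\label{e:nu}
\lambda^2m=(\Theta m')'-\Big(\frac{\Theta'}{\Theta}\,\eta\Big)',\qquad\eta=-\nu\lambda\,G\Big[\Theta'm+\frac{\Theta'}{\Theta}\,\eta+\delta(\Theta m)'\Big],
\end{equation}
with $m=0$ on $\partial I$. For $\nu=0$, the function $E$ is a constant multiple of the shooting function of the Sturm--Liouville problem
\begin{equation}\label{e:SL}
(\Theta m')'+\omega^2m=0,\qquad m=0\ \text{ on }\partial I,
\end{equation}
with $\lambda=i\omega$. Its zeros are simple. Let $(\omega,m)$ be a real eigenpair. It extends to a family $(\lambda(\nu),m_\nu,\eta_\nu)$ of solutions of \eqref{e:nu}, analytic near $\nu=0$. Testing the first equation with $m$ gives
\[
\big(\lambda(\nu)^2+\omega^2\big)\int_Im_\nu\,m=\int_I\frac{\Theta'}{\Theta}\,\eta_\nu\,m' .
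\]
We differentiate at $\nu=0$ and obtain $2\lambda'(0)\int_Im^2=-\mathcal J$, where
\[
\mathcal J=\int_I\frac{\Theta'}{\Theta^2}\,P\,g,\qquad P=\Theta m',\qquad g=G\big[\Theta'm+\delta(\Theta m)'\big].
\]
If $\mathcal J<0$, then $\re\lambda(\nu)>0$ for small $\nu>0$. It remains to find a profile and an eigenpair with $\mathcal J<0$.

\emph{Step 2: A discontinuous profile.} Define $\alpha\in(0,\pi/2)$ by $\tan\alpha=\sqrt{\theta_1/\theta_0}$. Let
\[
h_0=\frac{7\pi\sqrt{\theta_0}}{4\omega},\qquad h_1=\frac{\alpha\sqrt{\theta_1}}{\omega},
\]
where $\omega>0$ is chosen so that $h_0+h_1=|I|$. Set $y_*=\theta_0+h_0$. Let $\Theta_*$ be equal to $\theta_0$ on $I_0=(\theta_0,y_*)$ and to $\theta_1$ on $I_1=(y_*,\theta_1)$. We define
\[
m_*(y)=\sin\frac{\omega(y-\theta_0)}{\sqrt{\theta_0}}\ \text{ on }I_0,\qquad m_*(y)=-\frac{1}{\sqrt2\,\sin\alpha}\,\sin\frac{\omega(\theta_1-y)}{\sqrt{\theta_1}}\ \text{ on }I_1 .
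\]
Both $m_*$ and $P_*=\Theta_*m_*'$ are continuous at $y_*$. So $m_*$ solves \eqref{e:SL} for the profile $\Theta_*$. Moreover
\begin{equation}\label{e:signs}
m_*(y_*)=-\frac1{\sqrt2}<0,\qquad P_*(y_*)=\omega\sqrt{\frac{\theta_0}2}>0,\qquad\int_{I_0}m_*>0,\qquad\int_{I_1}m_*<0 .
\end{equation}

\emph{Step 3: Smoothing.} Let $\Theta_j$ be admissible smooth profiles that converge to $\Theta_*$ pointwise away from $y_*$. Then $1/\Theta_j\to1/\Theta_*$ in $L^1(I)$. By Gronwall's lemma, the solutions of $m'=P/\Theta_j$, $P'=-\tilde\omega^2m$ with fixed data at $\theta_0$ converge uniformly on $\bar I$, locally uniformly in $\tilde\omega$. The limiting shooting function has a simple zero at $\omega$, so it changes sign there. Hence \eqref{e:SL} has eigenpairs for the profiles $\Theta_j$ such that $(m_j,P_j)\to(m_*,P_*)$ uniformly.

The positive measures $\Theta_j'\dd y$ and $\Theta_j'\Theta_j^{-2}\dd y$ converge weakly to Dirac masses at $y_*$, with weights $\theta_1-\theta_0$ and $1/\theta_0-1/\theta_1$. The Green function $G(y,z)$ is Lipschitz continuous, and
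\[
g_j(y)=\int_IG(y,z)\,m_j(z)\,\Theta_j'(z)\dd z-\delta\int_I\partial_zG(y,z)\,\Theta_j(z)\,m_j(z)\dd z .
\]
Thus $g_j$ converges uniformly to a continuous function $g_*$. We have $G(y_*,y_*)=h_0h_1/|I|$, and $\partial_zG(y_*,z)$ equals $h_1/|I|$ on $I_0$ and $-h_0/|I|$ on $I_1$. Therefore
\[
|I|\,g_*(y_*)=h_0h_1(\theta_1-\theta_0)\,m_*(y_*)-\delta h_1\theta_0\int_{I_0}m_*+\delta h_0\theta_1\int_{I_1}m_* .
\]
By \eqref{e:signs}, all three terms are negative. Consequently
\[
\mathcal J_j\longrightarrow\Big(\frac1{\theta_0}-\frac1{\theta_1}\Big)P_*(y_*)\,g_*(y_*)<0,
\]
and the profile $\Theta_j$ has the required property for $j$ large.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that a steady heat flux can destabilize an ideal gas at rest in one space dimension, without gravity or lateral walls. For every pair of distinct wall temperatures this happens with constant coefficients, and it gives rise to time-periodic solutions. With a suitable temperature-dependent conductivity, instability occurs for every adiabatic exponent. For constant coefficients with $\kappa<4c_v\mu$, and for the temperature ratios allowed by \eqref{e:hypstab}, we have proved that the steady state is exponentially stable at every Knudsen number.

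Several questions remain open. Theorem~\ref{theo:stab} concerns small plane perturbations, and we do not know whether the steady state attracts all solutions under \eqref{e:hypstab}. We do not know whether the bound on the temperature ratio is needed, nor what the best constant is in place of $4$. We have not found an instability with constant coefficients and $\gamma=5/3$. Finally, we make no claim about the stability of the periodic solutions.

\begin{thebibliography}{99}

\bibitem{BMZ} B.~Barker, B.~Melinand and K.~Zumbrun, \emph{Existence and stability of steady noncharacteristic solutions on a finite interval of full compressible Navier--Stokes equations}, arXiv:1911.06691.

\bibitem{BLMV} T.~Bodineau, J.~Lebowitz, C.~Mouhot and C.~Villani, \emph{Lyapunov functionals for boundary-driven nonlinear drift-diffusion equations}, Nonlinearity \textbf{27} (2014), 2111--2132.

\bibitem{CHH} C.~Chainais-Hillairet and M.~Herda, \emph{Large-time behavior of a family of finite volume schemes for boundary-driven convection-diffusion equations}, arXiv:1810.01087.

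\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, \emph{The Hopf bifurcation theorem in infinite dimensions}, Arch. Rational Mech. Anal. \textbf{67} (1977), 53--72.

\bibitem{DPR} M.~Dostal\'ik, V.~Pr\r{u}\v{s}a and K.~R.~Rajagopal, \emph{Unconditional finite amplitude stability of a fluid in a mechanically isolated vessel with spatially non-uniform wall temperature}, arXiv:1905.09394.

\bibitem{FLS} E.~Feireisl, Y.~Lu and Y.~Sun, \emph{Unconditional stability of equilibria in thermally driven compressible fluids}, arXiv:2401.01494.

\bibitem{HS} B.~Huang and X.~Shi, \emph{Nonlinearly exponential stability of compressible Navier--Stokes system with degenerate heat-conductivity}, arXiv:1809.00467.

\bibitem{KS} A.~V.~Kazhikhov and V.~V.~Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. \textbf{41} (1977), 273--282.

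\bibitem{Lunardi} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem{MC} G.~Michel and G.~P.~Chini, \emph{Strong wave-mean-flow coupling in baroclinic acoustic streaming}, arXiv:1812.03740.

\bibitem{PTS} A.~Pandey, H.~Tiwari and K.~R.~Sreenivasan, \emph{Thermal convection in one, two, three and four dimensions}, arXiv:2607.26372.

\bibitem{Prusa} V.~Pr\r{u}\v{s}a, \emph{Thermodynamics and stability of equilibrium/non-equilibrium steady states in thermodynamically isolated/open systems -- case study for compressible heat conducting fluid}, arXiv:2508.19677.

\bibitem{Rott} N.~Rott, \emph{Damped and thermally driven acoustic oscillations in wide and narrow tubes}, Z. Angew. Math. Phys. \textbf{20} (1969), 230--243.

\end{thebibliography}

\end{document}
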